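\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sW}{{\mathscr W}}
\newcommand{\sC}{{\mathscr C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Generic elements]{Generic elements of a Zariski-dense subgroup form a dense open subset of full measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated Zariski-dense subgroup of a semi-simple group over a finitely generated field $K$ of arbitrary characteristic. Prasad and Rapinchuk proved that the $K$-generic elements of $\Gamma$ form an open set in the profinite topology. We prove that this set is dense and of full measure, and that random walks miss it with exponentially small probability, with an exponent independent of $K$ and $\Gamma$. In particular, generic elements exist in every Zariski-dense subsemigroup of every semi-simple $K$-group. We then extend openness and density to function fields over algebraically closed fields.
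\end{abstract}

\maketitle

\section{Introduction}

Prasad and Rapinchuk proved in \cite{PR03} that, over a finitely generated field of characteristic zero, every Zariski-dense subgroup of a semi-simple group contains generic elements. In \cite{PR17} they showed that, in any characteristic, the generic elements of a finitely generated Zariski-dense subgroup form an open subset for the profinite topology. Openness does not tell us how large this subset is, and in positive characteristic even its non-emptiness is obtained in \cite{PR17} only for absolutely almost simple groups. We show here that it is always dense and of full measure, and we give a uniform exponential bound for its complement. Let us first fix the terminology.

\smallskip

Let $G\subset\SL_N$ be a nontrivial connected semi-simple group over a field $K$. A regular semi-simple element $g\in G(K)$ lies in a unique maximal torus $T$, and $\Ga(K^{\mathrm{sep}}/K)$ acts on the root system $\Phi(G,T)$. One calls $g$ \emph{$K$-generic} if the image of this action contains the Weyl group $W(G,T)$. We write $\Delta(\Gamma,K)$ for the set of $K$-generic elements of $\Gamma\subset G(K)$. The \emph{components} of $g$ are its images $g^{(1)},\dots,g^{(s)}$ in the simple factors of the adjoint group of $G_{\overline K}$. If $R\subset K$ is a subring, $\Gamma$ a subgroup of $G(R)=G(K)\cap\SL_N(R)$ and $\mathfrak a$ an ideal of $R$, then $\Gamma(\mathfrak a)$ is the kernel of reduction modulo $\mathfrak a$ on $\Gamma$.

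\medskip

\noindent{\bf Theorem 1.} {\it Let $K$ be a finitely generated field of any characteristic, $G$ a semi-simple $K$-group, $R\subset K$ a finitely generated subring, and $\Gamma\subset G(R)$ a Zariski-dense subgroup. For every $\varepsilon>0$ there is an ideal $\mathfrak a\subset R$ of finite index such that all but a proportion $\varepsilon$ of the cosets of $\Gamma(\mathfrak a)$ in $\Gamma$ consist entirely of $K$-generic elements. The set $\Delta(\Gamma,K)$ is open and dense in the profinite topology of $\Gamma$, and the closure of its complement in the profinite completion $\widehat\Gamma$ has Haar measure zero.}

\medskip

\noindent{\bf Corollary.} {\it Let $G$ be a semi-simple group over a finitely generated field $K$. Every Zariski-dense subsemigroup of $G(K)$ contains a $K$-generic element all of whose components have infinite order.}

\medskip

The openness in Theorem 1 is \cite[Theorem 1]{PR17}. The Corollary removes from \cite[Theorem 2]{PR17} the assumption that $G$ be absolutely almost simple.

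Both statements come from an estimate for random products, which involves two invariants. For a random element $X$ of $G(K)$, or for its law, put
$$
\beta(X)=1-\sup\PP(X\in g\Lambda),
$$
the supremum being over all $g\in G(K)$ and all subgroups $\Lambda\subset G(K)$ that are not Zariski-dense. For example, $\beta(X)\geqslant 1/|S|$ if $X$ is uniform on a finite set $S\ni1$ generating a Zariski-dense subgroup. Next, fix a finite tuple $\theta$ of generators of $K$ over the prime field. Say that a polynomial over $\Z$ has \emph{size} at most $h$ if its degree is at most $h$ and the absolute values of its coefficients sum to at most $2^h$. The \emph{height} $h(z)$ of a tuple or matrix $z=(z_j)$ over $K$ is the least integer $h\geqslant1$ such that $z_j=a_j(\theta)/a_0(\theta)$ with $a_0$ and all $a_j$ of size at most $h$. For $K=\Q$ this is essentially the logarithmic height.

\medskip

\noindent{\bf Theorem 2.} {\it Let $G$ be a semi-simple group over a finitely generated field $K$ of any characteristic. There is $c>0$, depending only on $\dim G$, with the following properties.

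\smallskip

{\rm (a)} For all independent random elements $X_1,\dots,X_n$ of $G(K)$,
$$
\PP\big(X_1\cdots X_n\text{ is not $K$-generic}\big)\leqslant C\Big(\sum_{i=1}^n\EE\,h(X_i)\Big)\exp\Big(-c\sum_{i=1}^n\beta(X_i)\Big),
$$
where $C$ depends only on $G\subset\SL_N$, $K$ and $\theta$.

\smallskip

{\rm (b)} Let $R\subset K$ be a finitely generated subring, and let $\mu$ be any probability measure on $G(R)$ whose support generates a Zariski-dense subgroup. Then $\beta_*(\mu):=\max_k\beta(\mu^{*k})/k$ is positive, and there is $C_\mu$ such that for all $n$
$$
\mu^{*n}\{g\mid g\text{ is not $K$-generic}\}\leqslant C_\mu\exp(-c\,\beta_*(\mu)\,n).
$$}

The steps in (a) need not be symmetric or identically distributed, and (b) has no moment condition. When $G$ is simply connected, the same bounds hold for every thin subset of $G(K)$; see Remark \ref{R:thin}.

\smallskip

In characteristic zero, exponential decay for the walk on a fixed Cayley graph is due to Rivin \cite{Ri} and Jouve, Kowalski and Zywina \cite{JKZ} for arithmetic groups. Lubotzky and Rosenzweig \cite{LR} proved it for finitely generated groups, allowing also a disconnected Zariski closure, and their theorem implies profinite density. What Theorem 2 adds in characteristic zero is the uniform exponent and the explicit dependence on the steps. In positive characteristic, Bradford \cite{Br} treated subgroups of $\SL_2(\F_p[t])$. The closest result that we know is due to Bary-Soroker and Garzoni \cite{BSG}. It concerns finitely generated $S$-arithmetic subgroups of simply connected groups over global function fields, and gives the bound $O(n^{-1/(10\dim G)})$, or an exponential bound for suitable $S$.

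The usual proof of exponential decay rests on super-strong approximation, which in positive characteristic is known only in part (see \cite{LSG}, \cite{BB2}). Becker and Breuillard remark in \cite{BB2} that their method yields it modulo most primes. We prove a statement of this kind for \emph{most pairs of specializations} of an arbitrary finitely generated field, with an explicit bound for the exceptional pairs (Proposition \ref{P:most}), and this is all that the sieve needs. The difficulties peculiar to characteristic $p$ come from subfield subgroups, exceptional isogenies and diagonals twisted by Frobenius. Over $\F_q$ all of these lie on a single hypersurface of degree $O(q^{1/2})$, which a random specialization avoids. No strong approximation theorem is used.

The main outside inputs are the anti-concentration theorem in the preprint \cite{BB1} of Becker and Breuillard, the theorem of Larsen and Pink \cite{LP}, and the product theorem \cite{PS}, \cite{BGT}. The passage from non-concentration to mixing is the method of Bourgain and Gamburd \cite{BG}. The idea of excluding subfield subgroups by counting zeros of traces comes from \cite{BGGT}. The sieve is the second moment form \cite{LM} of the large sieve for groups \cite{Ko}. We develop these tools in \S\S\ref{S:Cheb}--\ref{S:Sieve} and prove Theorems 1 and 2 in \S\ref{S:Proof}.

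\smallskip

Because Theorem 1 covers groups that are not simple, it can be applied to $G\times G$, and this takes us beyond finitely generated fields. Let $K$ be finitely generated over an algebraically closed field $k$, for instance $K=\mathbb C(t)$ or $\overline{\F}_p(t)$. We say that $\Gamma\subset G(K)$ has a \emph{constant factor} if, for some $i$, the eigenvalues of $\Ad\gamma^{(i)}$ lie in $k$ for all $\gamma\in\Gamma$. In \S\ref{S:Geom} we show that this is the only obstruction.

\medskip

\noindent{\bf Theorem 3.} {\it Let $K$ be a finitely generated extension of an algebraically closed field $k$, let $G$ be a semi-simple $K$-group, and let $\Gamma\subset G(K)$ be a finitely generated Zariski-dense subgroup.

\smallskip

{\rm (a)} If $\Gamma$ has no constant factor, then $\Delta(\Gamma,K)$ is open and dense in the profinite topology, the closure of its complement in $\widehat\Gamma$ has measure zero, and it contains elements without components of finite order. Moreover, $\mu^{*n}(\Delta(\Gamma,K))\to1$ exponentially fast for every probability measure $\mu$ whose support generates $\Gamma$.

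\smallskip

{\rm (b)} If $\Gamma$ has a constant factor, then every element of $\Delta(\Gamma,K)$ has a component of finite order.}

\medskip

\noindent{\bf Notation.} In \S\S\ref{S:Cheb}--\ref{S:Proof} the field $K$ is finitely generated and infinite (for finite $K$ there is nothing to prove). We denote by $k_0$ the algebraic closure of the prime field in $K$, a finite field or a number field, and by $\varpi\colon\widetilde G\to G$ the simply connected cover. The \emph{degree} of a regular function on $G$ is the least degree of a polynomial in the matrix entries representing it; it is invariant under translations. We write $a\ll b$ for $a=O(b)$.

\section{Specializations and a form of Chebotarev's Density Theorem}\label{S:Cheb}

By a \emph{cover} of $G$ we mean a torsor $Y\to U$ under a finite group $\sW$, defined over $K$, where $U\subset G$ is dense and open and $Y\times_G\widetilde G$ is geometrically irreducible. The fiber over $g\in U(K)$ determines, up to conjugacy, a homomorphism $\Ga(K^{\mathrm{sep}}/K)\to\sW$. Let $\Delta_Y$ be the set of those $g$ for which it is surjective.

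We will use the fact that \emph{the elements of finite order in $\mathrm{GL}_n(K)$ have bounded order}. Indeed, their eigenvalues are roots of unity of degree at most $n$ over $k_0$, of which there are finitely many, and their unipotent parts are trivial in characteristic zero and of order at most $p^n$ in characteristic $p$.

\begin{lemma}\label{L:tori}
If $G$ is $K$-split, it has a cover $Y$ such that every element of $\Delta_Y$ is $K$-generic and has no component of finite order.
\end{lemma}

\begin{proof}
Let $T$ be a split maximal torus and $U$ the open set of regular semi-simple elements. The map
$$
Y=G/T\times T_{\mathrm{reg}}\longrightarrow U,\qquad(aT,t)\mapsto ata^{-1},
$$
is a torsor under $W(G,T)$. Its pullback to $\widetilde G$ is the corresponding variety for $\widetilde G$, so it is geometrically irreducible. If $g=ata^{-1}\in U(K)$ with $a\in G(K^{\mathrm{sep}})$, then $\sigma\mapsto a^{-1}\sigma(a)T$ describes the Galois action both on the fiber over $g$ and on the roots of $aTa^{-1}$. So $\Delta_Y$ is the set of $K$-generic elements. By the fact above, the elements of $G(K)$ with a component of finite order lie in a proper closed subset, which we remove from $U$.
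\end{proof}

The following properties of the height are obtained by clearing denominators.

\smallskip

\noindent(H1) The height of a concatenation of tuples is at most the sum of their heights, and $h(g_1\cdots g_n)\ll\sum h(g_i)$ for $N\times N$ matrices, uniformly in $n$.

\noindent(H2) Applying a fixed polynomial map, changing $\theta$, or passing to a fixed finite extension of $K$ increases heights by at most a bounded factor.

\noindent(H3) In characteristic $p$, if $f$ is a nonconstant polynomial over $\F_p$ in a fixed number of variables, then $h(f(z))\ll(\deg f)\,h(z)$.

\smallskip

A finite extension of $K$ affects neither Zariski-density nor $\beta$, and an element of $G(K)$ that is generic over the extension is generic over $K$. {\em So until the end of \S\ref{S:Proof} we assume that $G$ comes from a Chevalley group scheme over $\Z$, also denoted $G$, with a closed embedding $G\subset\SL_N$ over $\Z$ chosen once and for all; and we fix a cover $Y\to U$ with $U$ affine.} There are finitely many Chevalley schemes of each dimension, so constants depending only on the scheme $G$ can be chosen to depend only on $\dim G$.

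\smallskip

Choose a separating transcendence basis $t_1,\dots,t_d$ of $K$, and let $A$ be $\Z[t_1,\dots,t_d]$ or $\F_p[t_1,\dots,t_d]$, according to the characteristic. Choose a primitive element $\alpha$ for $K$ over the fraction field of $A$, integral over $A$. By (H2) we may take $\theta=(t_1,\dots,t_d,\alpha)$. Put $B=A[\alpha,1/b_0]$, where $0\neq b_0\in A$ is chosen so that

\smallskip

\noindent(1) $B$ is \'etale over $A[1/b_0]$, hence normal;

\noindent(2) $Y\to U$ extends to a $\sW$-torsor $\mathcal Y\to\mathcal U$ over an affine open subscheme $\mathcal U\subset G_B$, and all fibers of $\mathcal Y\times_G\widetilde G$ over $B$ are geometrically irreducible.

\smallskip

\noindent When a ring $R$ is given, we also arrange that $B$ contains $R$ and the coefficients of polynomials expressing the new matrix realization of $G$ in terms of the original one. Then the original group $G(R)$ lies in $G(B)$, and the reduction of one of its elements modulo an ideal $\mathfrak b\subset B$ depends only on its reduction modulo $R\cap\mathfrak b$.

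\smallskip

From now on $Q$ is a sufficiently large integer, which in positive characteristic is required to be a power of $|k_0|$. Define
$$
\cX=\mathrm{Hom}(B,\F_Q)\ \text{ if }\mathrm{char}\,K>0,\qquad
\cX=\bigsqcup_{Q\leqslant p\leqslant2Q}\mathrm{Hom}(B,\F_p)\ \text{ if }\mathrm{char}\,K=0,
$$
where $p$ runs over primes. For $x\in\cX$ let $F_x$ be the target of $x$, and $\mathcal O_x$ the localization of $B$ at $\ker x$. A tuple $z$ over $K$ is \emph{defined at $x$} if its entries lie in $\mathcal O_x$, and $z(x)$ then denotes its image over $F_x$. The symbols $\PP_x$, $\PP_{x,y}$, $\EE_{x,y}$ refer to independent uniform choices of $x,y\in\cX$. Outside \S\ref{S:Finite}, implied constants may depend on all the data just fixed, but not on $Q$.

\begin{lemma}\label{L:zero}
For any tuple $z$ over $K$ we have $\PP_x(z\text{ is not defined at }x)\ll h(z)/Q$. For $z\in K^\times$ we have
$$
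\PP_x(z\text{ is defined at $x$ and }z(x)=0)\ll h(z)/Q .
$$
In characteristic zero, $\PP_{x,y}(|F_x|=|F_y|)\ll(\log Q)/Q$.
\end{lemma}

\begin{proof}
The extension $K/k_0$ is regular, and $B$ contains the integral closure of the prime ring in $k_0$. In positive characteristic the Lang--Weil estimate \cite{LW} therefore gives $|\cX|\gg Q^d$. In characteristic zero it gives $|\mathrm{Hom}(B,\F_p)|\gg p^d$ for large $p$ split completely in $k_0$, so $|\cX|\gg Q^{d+1}/\log Q$. A homomorphism from $A$ to a field has boundedly many extensions to $B$, and the last assertion follows.

For the other two it suffices to show that $\PP_x(x(b)=0)\ll h/Q$ when $b=a(\theta)\neq0$ and $a$ has size at most $h$. Let $M$ be the matrix of multiplication by $\alpha$ on the free $A$-module $A[\alpha]$. The norm $b'=\det a(t_1,\dots,t_d,M)$ is a nonzero element of $A$ of size $O(h)$, and $b$ divides it. A nonzero polynomial of degree $O(h)$ has $O(hq^{d-1})$ zeros in $\F_q^d$, which settles positive characteristic. In characteristic zero, $b'$ vanishes identically modulo $O(h/\log Q)$ primes $p\geqslant Q$, and these contribute $O(hQ^d/\log Q)$ points $x$. The other primes contribute $O(hQ^{d-1})$ points each, which gives the same bound in total.
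\end{proof}

For a finite field $F$ put $G(F)^+=\varpi(\widetilde G(F))$, a normal subgroup of $G(F)$. For a conjugacy class $\sC$ of $\sW$, let $\Omega_x(\sC)\subset G(F_x)$ be the set of $F_x$-points of $\mathcal U$ over $x$ whose Frobenius class in $\mathcal Y$ is $\sC$. We call $g\in G(K)$ \emph{$Q$-certified} if for every $\sC$ there is $x\in\cX$ such that $g$ is defined at $x$ and $g(x)\in\Omega_x(\sC)$.

\begin{prop}\label{P:Cheb}
{\rm(a)} Every $Q$-certified element lies in $\Delta_Y$.

{\rm(b)} For all $x\in\cX$ and all $\sC$, the set $\Omega_x(\sC)$ contains a proportion at least $1/(2|\sW|)$ of each coset of $G(F_x)^+$ in $G(F_x)$.
\end{prop}

\begin{proof}
(a) If $g(x)\in\Omega_x(\sC)$, then $g\in\mathcal U(\mathcal O_x)$ since $\mathcal O_x$ is local. As $\mathcal O_x$ is normal, $\Ga(K^{\mathrm{sep}}/K)$ maps onto $\pi_1(\mathrm{Spec}\,\mathcal O_x)$. So the subgroup of $\sW$ attached to $g$ meets $\sC$. By Jordan's theorem, a subgroup meeting every conjugacy class is the whole group.

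(b) Fix $a\in G(F_x)$ and $w\in\sC$, and let $q=|F_x|$. Let $Z$ be the pullback of $\mathcal Y_x$ along $\tilde g\mapsto a\varpi(\tilde g)$. Since $a$ lifts to $\widetilde G(\overline F_x)$, the variety $Z$ is geometrically irreducible by (2). The points of $Z$ on which Frobenius acts as $w$ are the rational points of a twist of $Z$. Embed $\mathcal Y$ in an affine space so that $\sW$ permutes the coordinates. By Hilbert's Theorem 90 the twist is obtained by a linear change of coordinates, so its degree is bounded independently of $x$ and $a$. By Lang--Weil it has $q^{\dim G}(1+O(q^{-1/2}))$ points. At most $|\sW|$ of them lie over any $\tilde g\in\widetilde G(F_x)$, and $|\widetilde G(F_x)|\leqslant q^{\dim G}$. The assertion follows because $\tilde g\mapsto a\varpi(\tilde g)$ maps $\widetilde G(F_x)$ onto $aG(F_x)^+$ with fibers of equal size.
\end{proof}

\section{Subgroups and mixing in finite Chevalley groups}\label{S:Finite}

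In this section implied constants depend only on the Chevalley scheme $G$, and all finite fields are large in terms of $G$. Let $G_1,\dots,G_s$ be the simple factors of the adjoint group, with fixed pinnings, and let $e$ be the index of the root lattice of $G$ in the weight lattice.

For a prime $p$, let $\phi$ be the $p$-th power Frobenius. Let $\mathcal T_{ij}$ be the set, possibly empty, of isogenies $G_i\to G_j$ over $\F_p$ that are either isomorphisms of pinned groups or the exceptional isogenies interchanging long and short roots (these exist only for $p\leqslant3$). They commute with $\phi$. For $\tau\in\mathcal T_{ii}$ we have $\tau^6=1$ if $\tau$ is an automorphism, and $\tau^6=\phi^3$ otherwise. We need the following known results.

\smallskip

\noindent(F1) The group $G(\F_q)^+$ is perfect, and its index in $G(\F_q)$ divides $e$. It maps onto the product of the nonabelian simple groups $G_i(\F_q)^+$ with central kernel of order at most $e$. It is generated by images of $\SL_2(\F_q)$, so its nontrivial complex representations have dimension at least $(q-1)/2$. The same bound holds for the index of a proper subgroup.

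\smallskip

\noindent(F2) (\cite[Theorems 2.2.10 and 2.5.1]{GLS}) An isomorphism $G_i(\F_q)^+\to G_j(\F_{q'})^+$ exists only if $q=q'$. If $q=p^\ell$, it has the form $\mathrm{Int}(a)\circ\tau\circ\phi^k$ with $a\in G_j(\F_q)$, $\tau\in\mathcal T_{ij}$ and $0\leqslant k<\ell$.

\smallskip

\noindent(F3) (\cite[Theorem 0.5]{LP}) A finite subgroup $H\subset G_i(\overline\F_p)$ either lies in the zero set of a nonzero function of bounded degree, or satisfies $[G_i^\sigma,G_i^\sigma]\subset H\subset G_i^\sigma$ for a Steinberg endomorphism $\sigma$. In the latter case (see \cite[\S2.2]{GLS}) we have $\sigma=\mathrm{Int}(a)\circ\tau\circ\phi^k$ with $\tau\in\mathcal T_{ii}$ and $k\geqslant0$, where $k\geqslant1$ if $\tau$ is an automorphism, and $|H|\gg p^{k\dim G_i}$.

\smallskip

\noindent(F4) (\cite[Theorem 2]{PS}, see also \cite{BGT}) There is $\varepsilon_0>0$, depending only on $G$, such that every generating set $E$ of $G_i(\F_q)^+$ satisfies $E^3=G_i(\F_q)^+$ or $|E^3|\geqslant|E|^{1+\varepsilon_0}$.

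\smallskip

\noindent(F5) (The weighted Balog--Szemer\'edi--Gowers lemma, \cite[Ch.\,4]{Tao}) There is an absolute constant $C_1$ with the following property. Let $\sigma$ be a symmetric probability measure on a finite group with $\|\sigma*\sigma\|_2\geqslant\|\sigma\|_2/L$, where $L\geqslant2$. Then there is an $L^{C_1}$-approximate subgroup $E$ with $|E|\leqslant L^{C_1}\|\sigma\|_2^{-2}$ and $\sigma(aE)\geqslant L^{-C_1}$ for some $a$. Here norms refer to counting measure. An $L$-approximate subgroup is a symmetric set $E\ni1$ such that $E^2$ is covered by $L$ left translates of $E$, so that $|E^n|\leqslant L^{n-1}|E|$.

\smallskip

For two finite fields $F,F'$ put
$$
\cG=G(F)\times G(F'),\qquad\cG^+=G(F)^+\times G(F')^+,
$$
and let $\overline\cG=S_1\times\dots\times S_{2s}$ be the product of the groups $G_i(F)^+$ and $G_i(F')^+$. Call a subgroup of $\cG$ \emph{small} if it does not contain $\cG^+$. We recall Goursat's lemma in the following form. A proper subgroup of a finite product of nonabelian simple groups either has a proper image in some factor, or its image in some pair of factors is the graph of an isomorphism.

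Define a class function on $G_j$ by $\chi_j(g)=\mathrm{tr}\Ad(g^e)$. On a maximal torus it is a constant plus a sum of distinct nontrivial characters, so it is nonconstant in every characteristic. For $q=p^\ell$ define $\Psi_q\in\F_p[G]$ to be the product, over all $i,j$ and $\tau\in\mathcal T_{ij}$, of the functions
\begin{equation}\label{E:Psi}
\begin{aligned}
&\chi_j(g^{(j)})-\chi_j(\tau g^{(i)})^{p^k}&&(0\leqslant k\leqslant\ell/2),\\
&\chi_j(g^{(j)})^{p^k}-\chi_j(\tau g^{(i)})&&(1\leqslant k\leqslant\ell/2),
\end{aligned}
\end{equation}
where $k=0$ is omitted if $i=j$ and $\tau$ is an automorphism.

\begin{lemma}\label{L:sub}
The function $\Psi_q$ is nonzero and has degree $O(q^{1/2})$. There is an integer $D\geqslant1$, depending only on $G$, such that every small subgroup $H\subset\cG$ satisfies one of the following.

\smallskip

{\rm(i)} One of the two projections of $H$ lies in the zero set of a nonzero function of degree at most $D$, with coefficients in the algebraic closure.

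{\rm(ii)} For one of the two projections, the field has non-prime order $q$ and $\Psi_q$ vanishes on the image of $H$.

{\rm(iii)} $|F|=|F'|$, and on identifying $F$ with $F'$ there are $i,j,k$ and $\tau\in\mathcal T_{ij}$ such that $\chi_j(g'^{(j)})=\chi_j(\tau g^{(i)})^{p^k}$ for all $(g,g')\in H$.
\end{lemma}

\begin{proof}
The degree bound follows from $\sum_{k\leqslant\ell/2}p^k\leqslant2q^{1/2}$. For $i\neq j$ the functions \eqref{E:Psi} are nonzero, since $g^{(i)}$ and $g^{(j)}$ vary independently. Let $i=j$, and write $\chi=\chi_i$ and $\tau^6=\phi^u$ with $u\in\{0,3\}$. If the first function vanished identically, iterating six times would give $\chi=\chi^{p^{6k+u}}$ with $6k+u>0$. If the second did, we would get $\chi^{p^{6k}}=\chi^{p^u}$ with $6k>u$. Either identity would make $\chi$ constant. So $\Psi_q\neq0$.

Let $H$ be small. By (F1), $H\cap\cG^+$ contains the $e$-th power of each element of $H$. Its image $\overline H$ in $\overline\cG$ is proper, because $\cG^+$ is a perfect central extension of $\overline\cG$. We apply Goursat's lemma to $\overline H$. A graph linking a factor over $F$ with a factor over $F'$ gives (iii), by (F2).

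Otherwise only one field is involved, say $F=\F_q$ with $q=p^\ell$. We claim that either (i) holds or
\begin{equation}\label{E:rel}
\chi_j(g^{(j)})=\chi_j(\tau g^{(i)})^{p^k}\quad\text{for all }(g,g')\in H,
\end{equation}
where $0\leqslant k<\ell$, and $k\geqslant1$ if $i=j$ and $\tau$ is an automorphism. For a graph linking factors $i\neq j$ this is (F2). If the image $H_i$ of $\overline H$ in $G_i(F)^+$ is proper, apply (F3) to it. In the first case of (F3) we get (i), because $g\mapsto(g^{(i)})^e$ is dominant and of bounded degree. In the second case $\sigma$ fixes $(g^{(i)})^e$, which gives \eqref{E:rel} with $j=i$. Here $k<\ell$, since $p^{k\dim G_i}\ll|H_i|\ll q^{\dim G_i-1}$ by (F1). This proves the claim.

If $k\leqslant\ell/2$, then \eqref{E:rel} says that a function of the first kind in \eqref{E:Psi} vanishes on the projection of $H$. If $k>\ell/2$, raising \eqref{E:rel} to the power $p^{\ell-k}$ shows that one of the second kind does. So $\Psi_q$ vanishes there. Finally, for prime $q$ the degree of $\Psi_q$ is bounded, and we obtain (i) after increasing $D$.
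\end{proof}

The next two statements are a variant of the Bourgain--Gamburd argument for products (compare \cite{BGGT}). We give the proofs because we need arbitrary measures.

\begin{lemma}\label{L:gen}
Let $E\ni1$ be a symmetric generating set of $\overline\cG$ that maps onto each factor $S_i$. Then $E^n=\overline\cG$ for some $n=O(1)$.
\end{lemma}

\begin{proof}
Fix $i$. For $j\neq i$, there is $a_j\in E^3$ whose $j$-th coordinate is trivial and whose $i$-th coordinate is not. Indeed, suppose there is none. For $a,b\in E$ choose $a'\in E$ with the same $j$-th coordinate as $ab$. Then $a'$ has the same $i$-th coordinate as $ab$ too. So the image of $E$ in $S_i\times S_j$ is a subgroup, hence everything, which is a contradiction.

No nontrivial element of $S_i$ commutes with an entire nontrivial conjugacy class. We can therefore form an iterated commutator of $E$-conjugates of all the $a_j$ whose $i$-th coordinate is nontrivial. It lies in $S_i$, and its $E$-conjugates fill its conjugacy class. This class generates $S_i$, and by (F1) its size is at least a fixed positive power of $|S_i|$. A bounded number of applications of (F4) now gives $S_i\subset E^{O(1)}$.
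\end{proof}

Let $\ell^2_0(\cG)$ be the space of functions with sum zero on each coset of $\cG^+$. The group $\cG$ acts on it by right translations $\rho$, and $\cG^+$ fixes no nonzero vector. For a measure $\nu$ on $\cG$, let $\|\nu\|_0$ be the norm of $\rho(\nu)=\sum_a\nu(a)\rho(a)$ on $\ell^2_0(\cG)$.

\begin{prop}\label{P:mix}
For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and $G$, such that the following holds for large $Q$. Let $Q\leqslant|F|,|F'|\leqslant2Q$, and let $\nu$ be a measure on $\cG$ of total mass at most $1$ with $\nu(aH)\leqslant Q^{-\varepsilon}$ for all $a\in\cG$ and all small $H$. Then $\|\nu\|_0\leqslant Q^{-\delta}$.
\end{prop}

\begin{proof}
Split $\nu$ into its restrictions to the at most $e^2$ cosets of $\cG^+$. A piece of mass at most $Q^{-\varepsilon/2}$ has norm at most $Q^{-\varepsilon/2}$. The other pieces can be translated into $\cG^+$ and normalized. So, after halving $\varepsilon$, we may assume that $\nu$ is a probability measure on $\cG^+$.

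Let $\check\nu(a)=\nu(a^{-1})$, and let $\sigma_j$ be the $2^j$-th convolution power of $\check\nu*\nu$. Each $\sigma_j$ gives mass at most $Q^{-\varepsilon}$ to every coset of a proper subgroup of $\cG^+$. Let $\kappa>0$ be small in terms of $\varepsilon$ and $G$. Since $1\geqslant\|\sigma_j\|_2\geqslant|\cG|^{-1/2}\geqslant(2Q)^{-\dim G}$, there is $j\ll1/\kappa$ with $\|\sigma_{j+1}\|_2\geqslant Q^{-\kappa}\|\sigma_j\|_2$. Let $E\subset\cG^+$ be given by (F5) for $\sigma_j$ and $L=Q^\kappa$.

We take $C_1\kappa\leqslant\varepsilon/2$. Since $\sigma_j(aE)\geqslant Q^{-\varepsilon/2}$, the set $E$ generates $\cG^+$, and its image $E_i$ in each $S_i$ has at least $Q^{\varepsilon/2}$ elements. Also $|E_i^3|\leqslant Q^{2C_1\kappa}|E_i|$. If $2C_1\kappa<\varepsilon_0\varepsilon/2$, then (F4) forces $E_i^3=S_i$. By Lemma \ref{L:gen}, applied to the image of $E^3$, a bounded power of $E$ maps onto $\overline\cG$. Hence $|E|\gg Q^{-O(\kappa)}|\cG^+|$, and for small $\kappa$ the upper bound on $|E|$ in (F5) gives
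$$
|\cG^+|\,\|\sigma_j\|_2^2\leqslant Q^{1/2}.
$$
For a nontrivial irreducible unitary representation $\lambda$ of $\cG^+$, Plancherel's formula now gives $\dim\lambda\cdot\|\lambda(\nu)\|^{2^{j+2}}\leqslant Q^{1/2}$. As $\dim\lambda\geqslant(Q-1)/2$ and $j$ is bounded, the proposition follows.
\end{proof}

\section{The sieve}\label{S:Sieve}

For a random element $\xi$ of $G(K)$ put
$$
\eta(\xi)=\sup_f\frac{\PP(f(\xi)=0)}{\deg f},
$$
where $f$ runs over the nonconstant functions in $K[G]$. For $x,y\in\cX$ we use the notation of \S\ref{S:Finite} with $F=F_x$ and $F'=F_y$. Let $\nu^\xi_{x,y}$ be the law of $(\xi(x),\xi(y))$ on the event that $\xi$ is defined at both $x$ and $y$. It is a measure on $\cG$ of total mass at most $1$.

\begin{prop}\label{P:most}
There is $\delta>0$, depending only on $\dim G$, such that for every $\xi$ with $\eta(\xi)\leqslant1/Q$,
$$
\PP_{x,y}\big(\|\nu^\xi_{x,y}\|_0>Q^{-\delta}\big)\ll Q^{-1/4}\,\EE\,h(\xi).
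$$
\end{prop}

\begin{proof}
Let $f_1,\dots,f_r$ be a basis of the module of functions on $G$ given by polynomials of degree at most $D$ over the prime ring of $K$. Then $2\leqslant r\leqslant r_0:=(D+1)^{N^2}$. Let $M(x,y)$ be the largest mass that $\nu^\xi_{x,y}$ gives to a coset of a small subgroup. We will prove that
\begin{equation}\label{E:moment}
\EE_{x,y}\,M(x,y)^r\ll Q^{-1/2}\,\EE\,h(\xi).
\end{equation}
By Markov's inequality and Proposition \ref{P:mix} with $\varepsilon=1/(4r_0)$, this suffices.

Let $\xi_1,\dots,\xi_r$ be independent copies of $\xi$, independent also of $(x,y)$. The left side of \eqref{E:moment} is at most the probability of the following event $\mathcal E$: all $\xi_l$ are defined at $x$ and $y$, and the pairs $(\xi_l(x),\xi_l(y))$ lie in one coset of a small subgroup $H$. Put
$$
\Theta=\det\big(f_i(\xi_l)\big)_{i,l}\in K,\qquad\zeta=\xi_1^{-1}\xi_2 .
$$

Given $\xi_1,\dots,\xi_{l-1}$ with $l\leqslant r$, there is a nonzero $f\in K[G]$ of degree at most $D$ vanishing at all of them. If $f(\xi_l)\neq0$, the $l$-th column of the matrix is not in the span of the earlier ones. Hence $\PP(\Theta=0)\leqslant rD/Q$. In positive characteristic, conditioning on $\xi_1$ gives
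$$
\PP(\Psi_Q(\zeta)=0)\leqslant(\deg\Psi_Q)/Q\ll Q^{-1/2}.
$$
So we may fix values of the $\xi_l$ for which $\Theta\neq0$ and, in positive characteristic, $\Psi_Q(\zeta)\neq0$. With $h=\sum h(\xi_l)$, it remains to show that $\PP_{x,y}(\mathcal E)\ll hQ^{-1/2}$. Note that $h(\Theta),h(\zeta)\ll h$, and that $(\zeta(x),\zeta(y))\in H$ on $\mathcal E$. We go through the cases of Lemma \ref{L:sub}.

In case (i), a nontrivial linear combination of the $f_i$ vanishes at all the $\xi_l(x)$ or at all the $\xi_l(y)$. So $\Theta(x)=0$ or $\Theta(y)=0$. By Lemma \ref{L:zero} this has probability $O(h/Q)$.

Case (ii) occurs only in positive characteristic. Then the nonzero element $\Psi_Q(\zeta)$ of $K$ vanishes at $x$ or at $y$. Its height is $O(Q^{1/2}h)$ by (H3), so the probability is $O(hQ^{-1/2})$.

In characteristic zero, case (iii) has probability $O((\log Q)/Q)$ by Lemma \ref{L:zero}. In characteristic $p$ write $Q=p^\ell$, and fix $i,j,\tau$ and a point $x$ at which $\zeta$ is defined. Put $z=\chi_j(\zeta^{(j)})$. Since $z^{|k_0|}-z$ is one of the factors of $\Psi_Q(\zeta)$, we have $z\notin k_0$, so $z$ is transcendental over $\F_p$. The polynomial
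$$
P(T)=\prod_{0\leqslant k<\ell}\Big(T-\chi_j\big(\tau\zeta(x)^{(i)}\big)^{p^k}\Big)
$$
has coefficients in $\F_p$. Thus $P(z)$ is nonzero, of height $O(\ell h)$, and in case (iii) it vanishes at $y$. This has probability $O(\ell h/Q)$. There are boundedly many triples $(i,j,\tau)$, so \eqref{E:moment} follows.
\end{proof}

\begin{prop}\label{P:sieve}
Let $\xi_1,\dots,\xi_m$ be independent random elements of $G(K)$. Let $\pi_0$ be the probability, over the $\xi_j$ and $x$, that some $\xi_j$ is not defined at $x$. Then, uniformly in $m$,
$$
\PP(\xi_1\cdots\xi_m\text{ is not $Q$-certified})\ll\pi_0+\EE_{x,y}\min\Big(1,\ Q^{\dim G}\prod_{j=1}^m\|\nu^{\xi_j}_{x,y}\|_0\Big).
$$
\end{prop}

\begin{proof}
Let $\xi=\xi_1\cdots\xi_m$, and fix a class $\sC$. Let $\varphi_x$ be the indicator function of $\Omega_x(\sC)$ minus its average on each coset of $G(F_x)^+$. Then $|\varphi_x|\leqslant1$, and $\varphi_x\leqslant-1/(2|\sW|)$ outside $\Omega_x(\sC)$ by Proposition \ref{P:Cheb}(b). Put $u_x=\varphi_x(\xi(x))$ if all the $\xi_j$ are defined at $x$, and $u_x=0$ otherwise.

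Outside an event of probability at most $2\pi_0$, all the $\xi_j$ are defined at half or more of the points $x$. If in addition no $x$ gives $\xi(x)\in\Omega_x(\sC)$, then $|\EE_xu_x|\geqslant1/(4|\sW|)$. By Chebyshev's inequality, the probability of this is at most $16|\sW|^2\,\EE_{x,y}\EE(u_xu_y)$. The function $\varphi=\varphi_x\otimes\varphi_y$ belongs to $\ell^2_0(\cG)$, and by independence
$$
\EE(u_xu_y)=\big(\rho(\nu^{\xi_1}_{x,y})\cdots\rho(\nu^{\xi_m}_{x,y})\varphi\big)(1).
$$
In absolute value this is at most $1$, and also at most $\|\varphi\|_2\prod_j\|\nu^{\xi_j}_{x,y}\|_0$. Since $\|\varphi\|_2\leqslant(2Q)^{\dim G}$, it remains to sum over $\sC$.
\end{proof}

\section{Proof of Theorems 1 and 2}\label{S:Proof}

\noindent{\bf The anti-concentration theorem of Becker and Breuillard.} We bound $\eta$ by means of the following result, in which $\beta$ is defined using cosets of proper algebraic subgroups.

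\smallskip

\noindent{\bf Theorem.} (\cite[Theorem 1.3]{BB1}) {\it Let $G\subset\mathrm{GL}_N$ be a connected semi-simple group over a local field $L$, and let $X_1,\dots,X_n$ be independent random elements of $G(L)$. For every proper closed subvariety $V\subset G$,
$$
\PP(X_1\cdots X_n\in V)\leqslant(1+\dim V)^{1/2}\deg(V)\exp\Big(-c_0\sum_i\beta(X_i)\Big),
$$
where $c_0>0$ depends only on $N$.}

\smallskip

The field $K$ embeds in $\mathbb C$ or in a finite extension of $\F_p((t))$, and for random elements of $G(K)$ the two definitions of $\beta$ agree. By B\'ezout's theorem, the degrees of the components of the zero set of a nonconstant $f\in K[G]$ sum to $O(\deg f)$. Therefore
\begin{equation}\label{E:eta}
\eta(X_1\cdots X_n)\ll\exp\Big(-c_0\sum_i\beta(X_i)\Big).
\end{equation}
We may assume that $c_0\leqslant1$, and that $\delta\leqslant1$ in Proposition \ref{P:most}. Below we bound the probability of not being $Q$-certified, for an arbitrary cover $Y$. The statements about generic elements then follow from Lemma \ref{L:tori} and Proposition \ref{P:Cheb}(a).

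\medskip

{\it Proof of Theorem} 2(a). Let $m=\lceil(1+\dim G)/\delta\rceil$, $b=\sum\beta(X_i)$ and $\bar h=\sum\EE\,h(X_i)\geqslant1$. By enlarging $C$ we may assume that $b$ is large. Since $\beta(X_i)\leqslant1$, we can cut the sequence $X_1,\dots,X_n$ into $m$ consecutive blocks, on each of which the sum of the $\beta(X_i)$ is at least $b/m-1$. Let $\xi_1,\dots,\xi_m$ be the products over the blocks. By \eqref{E:eta} we can choose $Q\gg\exp(c_0b/m)$ with $\eta(\xi_j)\leqslant1/Q$ for all $j$. By (H1), $\sum\EE\,h(\xi_j)\ll\bar h$.

Lemma \ref{L:zero} gives $\pi_0\ll\bar h/Q$. By Proposition \ref{P:most}, outside a set of pairs $(x,y)$ of probability $O(\bar hQ^{-1/4})$ we have
$$
Q^{\dim G}\prod_j\|\nu^{\xi_j}_{x,y}\|_0\leqslant Q^{\dim G-m\delta}\leqslant Q^{-1}.
$$
By Proposition \ref{P:sieve}, the product fails to be $Q$-certified with probability $O(\bar hQ^{-1/4})$. This proves (a) with $c=c_0/(4m)$. \hfill$\Box$

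\medskip

The first part of the next lemma adapts \cite[Lemma 5.1]{PR17}.

\begin{lemma}\label{L:fg}
{\rm(a)} Every Zariski-dense subsemigroup $\Gamma'\subset G(K)$ has a finitely generated Zariski-dense subsemigroup.

{\rm(b)} If the support $S$ of a probability measure $\mu$ on $G(K)$ generates a Zariski-dense subgroup, then $\beta(\mu^{*k})>0$ for some $k$.
\end{lemma}

\begin{proof}
(a) The Zariski closure of a subsemigroup is a $K$-subgroup. Choose a finitely generated subsemigroup of $\Gamma'$ whose closure has maximal dimension, and let $H$ be the identity component of that closure. Adjoining any $\gamma\in\Gamma'$ does not change $H$. So $\gamma$ normalizes $H$ and has finite order modulo $H$. Thus $H$ is normal in $G$, and $G/H$ has a dense set of $K$-points of finite order. These orders are bounded, and $G/H$ is semi-simple, so $H=G$.

(b) Let $\Lambda_k$ be the group generated by $(S^k)^{-1}S^k$. Then $\Lambda_k\subset\Lambda_{k+1}$, and $a^{-1}\Lambda_ka\subset\Lambda_{k+1}$ for $a\in S$. So the Zariski closure of $\bigcup\Lambda_k$ is normal in $G$. The quotient has a dense cyclic subgroup, hence is trivial. By (a), for some $k$ there is a finite set $S'\subset S^k$ such that $S'^{-1}S'$ generates a dense subgroup. No coset of a non-dense subgroup contains $S'$, so $\beta(\mu^{*k})\geqslant\min_{a\in S'}\mu^{*k}(a)>0$.
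\end{proof}

\begin{prop}\label{P:iid}
There is $c_1>0$, depending only on $\dim G$, with the following property. Let $\mu$ be a probability measure on $G(B)$ with $\beta=\beta(\mu)>0$. For $Q$ large in terms of $\mu$, all $n\geqslant1$, and all probability measures $\mu'$ on $G(B)$,
$$
(\mu^{*n}*\mu')\{g\mid g\text{ is not $Q$-certified}\}\ll_\mu Q^{-1/5}+Q^{\dim G}\exp(-c_1\beta n).
$$
\end{prop}

\begin{proof}
Write $\mu=(1-\vartheta)\mu_0+\vartheta\mu_1$, where $\mu_0,\mu_1$ are probability measures, $\mu_0$ has finite support and $\vartheta\leqslant\beta/2$. Then $\beta(\check\mu_0)=\beta(\mu_0)\geqslant\beta/2$. Let $k=\lceil2\log Q/(c_0\beta)\rceil$, and let $\xi$ have law $(\check\mu_0*\mu_0)^{*k}$. By \eqref{E:eta} we have $\eta(\xi)\ll Q^{-2}$, and by (H1) we have $h(\xi)\ll_\mu\log Q$.

All elements of $G(B)$ are defined at every $x$, and we use the same letter for a measure on $G(B)$ and for its image in $\cG$. By Proposition \ref{P:most}, outside a set of pairs $(x,y)$ of probability $O_\mu(Q^{-1/5})$,
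$$
\|\mu_0\|_0^{2k}=\|\nu^\xi_{x,y}\|_0\leqslant Q^{-\delta}.
$$
For such pairs $\|\mu_0\|_0\leqslant\exp(-u)$ with $u=\delta c_0\beta/6\leqslant1$. Since $\vartheta\leqslant1/2$, it follows that
$$
\|\mu\|_0\leqslant1-\tfrac12(1-\exp(-u))\leqslant\exp(-u/4).
$$
Now apply Proposition \ref{P:sieve} to $n$ factors of law $\mu$ and one of law $\mu'$. Here $\pi_0=0$, and we obtain the assertion with $c_1=\delta c_0/24$.
\end{proof}

{\it Proof of Theorem} 2(b). By Lemma \ref{L:fg}(b), $\beta_*(\mu)>0$. The maximum defining it is attained at some $k$, because $\beta\leqslant1$. Apply Proposition \ref{P:iid} to $\lfloor n/k\rfloor$ steps of law $\mu^{*k}$, with $\mu'$ accounting for the remaining steps. For large $n$, take $Q$ within a bounded factor of $\exp\big(c_1\beta_*(\mu)n/(1+\dim G)\big)$. This gives the bound with $c=c_1/(5+5\dim G)$. \hfill$\Box$

\medskip

{\it Proof of Theorem} 1. The group $\Gamma$ is countable. By Lemma \ref{L:fg}(b) there is a probability measure $\mu$ with support $\Gamma$ and $\beta(\mu)>0$. For a given $Q$ put
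$$
\mathfrak a=R\cap\bigcap_{x\in\cX}\ker x .
$$
This ideal has finite index, and the $Q$-certified elements of $\Gamma$ form a union of cosets of $\Gamma(\mathfrak a)$. As $n\to\infty$, the image of $\mu^{*n}$ in the finite group $\Gamma/\Gamma(\mathfrak a)$ tends to the uniform measure. So Proposition \ref{P:iid} shows that the proportion of cosets that are not certified is $O_\mu(Q^{-1/5})$. Taking $Q$ large proves the first assertion. The statement on Haar measure follows, since the closure of the complement of $\Delta(\Gamma,K)$ lies in a closed subset of $\widehat\Gamma$ of measure at most $\varepsilon$.

A coset of a subgroup of index $n$ in $\Gamma$ meets a proportion at least $1/n$ of the cosets of $\Gamma(\mathfrak a)$. Taking $\varepsilon<1/n$, we see that it contains a generic element. Thus $\Delta(\Gamma,K)$ is dense. It is open, over the original field $K$, by \cite[Theorem 1]{PR17}. \hfill$\Box$

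\medskip

{\it Proof of the Corollary.} By Lemma \ref{L:fg}(a), the semigroup contains a finite set generating a Zariski-dense subsemigroup. Let $\mu$ be uniform on this set. By the proof of Theorem 2(b), for large $n$ the support of $\mu^{*n}$ meets $\Delta_Y$, where $Y$ is the cover of Lemma \ref{L:tori}. \hfill$\Box$

\begin{remark}\label{R:thin}
Let $G$ be simply connected, and let $f\colon Z\to G$ be a dominant, generically finite, separable morphism of degree greater than $1$, with $Z$ geometrically integral. After a finite extension of $K$, and over a suitable open subset of $G$, the Galois closure of $f$ is a cover $Y$ in our sense, and $f(Z(K))$ does not meet $\Delta_Y$. Together with \eqref{E:eta}, this shows that both bounds of Theorem 2 hold for any thin subset of $G(K)$, as defined in \cite{BSG}. The exponent $c$ is unchanged, while $C$ and $C_\mu$ depend on the thin set.
\end{remark}

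\begin{remark}
The exponential factor in Theorem 2(a) is optimal up to the value of $c$. Let $X_i$ equal $1$ with probability $1-u\geqslant1/2$, and otherwise be uniform on a fixed finite set generating a dense subgroup. Then $\beta(X_i)\gg u$, while $X_1\cdots X_n=1$ with probability at least $(1-u)^n$.

The theorem also produces short generic words. If $S\ni1$ is a finite set of elements of height at most $h$ generating a dense subgroup, then $S^n$ contains a generic element for some $n\ll|S|\log(|S|h)$.
\end{remark}

\begin{remark}
The ring $R$ cannot be omitted from Theorem 1. The group $\SL_2(\Q)$ has no proper subgroup of finite index, so its generic elements do not form an open set. Nor can random walks be replaced by word balls. For the Zariski-dense product of free groups $F_2\times F_3\subset\SL_2(\Z)^2$ with its standard generators, the subgroup $1\times F_3$ has positive density in balls and contains no regular element.

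We do not know whether the factor $\sum\EE\,h(X_i)$ can be removed from Theorem 2(a). For $\SL_2$ over $\Q$, its removal would give an absolute $n$ such that any two elements generating a dense subgroup have a product of length at most $n$ with irrational eigenvalues. This is a Diophantine statement of Bombieri--Lang type, which our argument does not reach.
\end{remark}

\section{Function fields over an algebraically closed field: Theorem 3}\label{S:Geom}

We begin with (b). Suppose that the $i$-th factor is constant and that $\gamma\in\Gamma$ is generic. For a root $a$ of this factor, $a(\gamma)$ lies in $k$, so it is fixed by the Galois group. Some element of that group acts as the reflection in $a$, so $a(\gamma)=a(\gamma)^{-1}$. Hence $(\gamma^{(i)})^2=1$.

For (a), write $K$ as the function field of a variety over $k$. This variety, the group $G$ and the generators of $\Gamma$ all descend to a finitely generated subfield $k_1\subset k$. We obtain a geometrically integral $k_1$-variety $V$ with $K=k(V)$, such that $G$ is defined over $K_1=k_1(V)$ and $\Gamma\subset G(K_1)$. The field $K_2=k_1(V\times V)$ is finitely generated, and the projections give two embeddings $\iota_1,\iota_2\colon K_1\to K_2$ with algebraically independent images over $k_1$. Consider the semi-simple $K_2$-group $G'=\iota_1G\times\iota_2G$ and the injective homomorphism
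$$
\iota\colon\Gamma\to G'(K_2),\qquad\gamma\mapsto(\iota_1\gamma,\iota_2\gamma).
$$

\begin{lemma}\label{L:dense}
If $\Gamma$ has no constant factor, then $\iota(\Gamma)$ is Zariski-dense in $G'$.
\end{lemma}

\begin{proof}
We work over $\overline K_2$. Let $P_1\times P_2$ be the adjoint group of $\iota_1G\times\iota_2G$, and let $H$ be the identity component of the closure of the image of $\iota(\Gamma)$. It maps onto $P_1$ and onto $P_2$. Suppose that it is proper. By Goursat's lemma, its image $H'$ in the product of some simple factor of $P_1$ and some simple factor of $P_2$ is the graph of an abstract isomorphism.

Both projections of $H'$ are then isogenies, so the roots of the second factor span the rational character space of a maximal torus of $H'$. Thus for $(a,b)\in H'$, each eigenvalue of $\Ad a$ has a positive power that is a product of eigenvalues of $\Ad b$. Every $\gamma\in\Gamma$ has a positive power mapping into $H$. Therefore the adjoint eigenvalues of the relevant component of $\iota_1\gamma$ are algebraic over $\iota_2K_1$. They are also algebraic over $\iota_1K_1$, hence over $k_1$. So $\Gamma$ has a constant factor, contrary to assumption.
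\end{proof}

\begin{lemma}\label{L:double}
An element $\gamma\in\Gamma$ is $K$-generic in $G$ if and only if $\iota(\gamma)$ is $K_2$-generic in $G'$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is regular semi-simple. Let $E/K_1$ be the splitting field of its maximal torus, and $W$ the Weyl group. Let $k'$ be the algebraic closure of $k_1$ in $E$. It is Galois over $k_1$, and $E/k'$ is regular. Put
$$
\mathscr H=\Ga(E/K_1),\qquad\mathscr H_0=\Ga(E/k'K_1).
$$
A regular extension is linearly disjoint from any extension algebraically independent of it. Applied to $E$ and $k$ over $k'$, this gives $\Ga(EK/K)=\mathscr H_0$. So $\gamma$ is $K$-generic exactly when $W\subset\mathscr H_0$.

Extend $\iota_1,\iota_2$ to $E$, with images $E_1,E_2\subset\overline K_2$. These fields contain the same copy of $k'$ and are linearly disjoint over it. The torus of $\iota(\gamma)$ has splitting field $E_1E_2$, and $\Ga(E_1E_2/K_2)\subset\mathscr H\times\mathscr H$ contains $\mathscr H_0\times\mathscr H_0$. An automorphism that is trivial on $E_2$ fixes $k'$, so this group meets $\mathscr H\times1$ in $\mathscr H_0\times1$. Hence it contains $W\times W$ exactly when $W\subset\mathscr H_0$.
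\end{proof}

{\it Proof of Theorem} 3(a). The group $\iota(\Gamma)$ is finitely generated, so it lies in $G'(R)$ for a finitely generated ring $R\subset K_2$. It is Zariski-dense by Lemma \ref{L:dense}. By Lemma \ref{L:double}, the isomorphism $\Gamma\to\iota(\Gamma)$ carries $\Delta(\Gamma,K)$ onto $\Delta(\iota(\Gamma),K_2)$. All the assertions now follow from Theorem 1, its Corollary and Theorem 2(b), applied to $\iota(\Gamma)$. \hfill$\Box$

\end{document}
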